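\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[a4paper]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\LL}{\mathcal{L}}

\begin{document}
\title{The constant in the multijoint colouring problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Carbery and Valdimarsson showed that a finite set $J$ of multijoints of a generic family
of $d$ collections of lines in $\ff^d$ can be $d$-coloured so that no line contains more
than $C_d|J|^{1/d}$ points of its own colour. Existing arguments place the best constant
between quantities of order $1/d$ and of order $d$. We prove the bound
$|J|^{1/d}+4\log|J|$, and in every dimension we construct arbitrarily large examples in
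which $\frac{2}{27}|J|^{1/d}$ points are unavoidable. These examples also show that the
best constant in the multijoints inequality has order $d$. Without genericity the sharp
bound over all fields is $(1/d+o(1))|J|^{1/2}$, contrary to a conjecture of Carbery and
Valdimarsson. Finally, we disprove the conjecture of Yu and Zhao on the number of
multijoints in $\rr^3$.
\end{abstract}
\maketitle

\section{Introduction}
\noindent
Throughout, $\ff$ is a field, $d\geq2$, and $\LL=\{L_1,\dots,L_d\}$ is a family of pairwise
disjoint collections of lines in $\ff^d$. The members of $L_j$ are said to have colour $j$.
A \emph{multijoint} of $\LL$ is a point common to $d$ lines, one of each colour, whose
directions are linearly independent. We call $\LL$ \emph{generic} if any $d$ concurrent
lines of different colours have linearly independent directions.

\medskip
\noindent
For a finite set $J$ of multijoints, let $m(\LL,J)$ be the least integer $m$ for which
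there is a colouring $\kappa:J\to\{1,\dots,d\}$ with
$$|\{x\in J\cap l\,:\,\kappa(x)=j\}|\leq m\qquad\text{for all $j$ and all $l\in L_j$.}$$
The theorem of Carbery and Valdimarsson \cite{CV} is that $m(\LL,J)\leq C_d|J|^{1/d}$ for
generic $\LL$. Our main result determines, for large $J$, how the constant depends on the
dimension. We assume $|J|\geq3$ in all upper bounds, use natural logarithms, and write
$$\gamma_d=\frac{(d!)^{1/d}}{d},\qquad
\Phi_J(\mu)=\mu+2\sqrt{\mu\log|J|}+\tfrac43\log|J|.$$
Note that $\gamma_2=1/\sqrt2$, that $\gamma_d\leq(d+1)/(2d)\leq2/3$ for $d\geq3$, and that
$\gamma_d\to1/e$.

\begin{thm}\label{thmmain}
\mbox{}
\begin{enumerate}
\item[(a)] If $\LL$ is generic and $J$ is a finite set of multijoints of $\LL$, then
\begin{equation}\label{upper}
m(\LL,J)\leq\Phi_J\big(\gamma_d|J|^{1/d}\big)\leq|J|^{1/d}+4\log|J|,
\end{equation}
and also
\begin{equation}\label{uniform}
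m(\LL,J)\leq\frac{2d}{\log d}\,|J|^{1/d}.
\end{equation}
\item[(b)] For every $d$ and every infinite field $\ff$ there are generic families $\LL$
in $\ff^d$, with arbitrarily large finite sets $J$ of multijoints, such that
\begin{equation}\label{lower}
m(\LL,J)\geq\frac{2}{27}\,|J|^{1/d}\qquad\text{and}\qquad
|J|^{d-1}\geq\Big(\frac{2d}{27}\Big)^d\prod_{j=1}^d|L_j|.
\end{equation}
\end{enumerate}
\end{thm}

\begin{remark}
Let $c_d$ be the upper limit of $m(\LL,J)/|J|^{1/d}$ as $|J|\to\infty$, taken over all
fields and all generic families. Theorem~\ref{thmmain} gives
$$\frac{2}{27}\leq c_d\leq\gamma_d=\frac1e+o(1).$$
No value of $C_d$ is given in \cite{CV}. The best value that we know of from later work
is $(d!)^{1/d}=d\gamma_d$, as we explain below. From the other side, the grid example in
\cite{CV} gives $c_d\geq1/d$, and blowing up the examples of Chao and Yu \cite{CYent} gives
about $2/d$. So a gap of order $d^2$ is reduced to an absolute constant.
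\end{remark}

\begin{remark}
The logarithm in \eqref{upper} matters only when $J$ is small in terms of $d$. For instance,
\eqref{upper} gives $m(\LL,J)\leq4|J|^{1/d}$ as soon as $|J|\geq d^{2d}$. With no restriction
on $|J|$, inequality \eqref{uniform} still improves on $(d!)^{1/d}$ by a factor of order
$\log d$.
\end{remark}

\begin{remark}\label{regular}
Call a pair $(\LL,J)$ \emph{$n$-regular} if $J$ is a non-empty finite set of multijoints,
each point of $J$ is on exactly one line of each colour, and each line contains exactly $n$
points of $J$. Then $|L_j|=|J|/n$. In any colouring some colour is used at least $|J|/d$
times, and so
$$m(\LL,J)\geq\frac nd\qquad\text{and}\qquad
\frac{|J|^{d-1}}{\prod_j|L_j|}=\frac{n^d}{|J|}.$$
For part (b) it is therefore enough to find generic regular pairs with $n^d/|J|$ large.
\end{remark}

\noindent
It is conjectured at the end of \cite{CV} that genericity is unnecessary. This fails in
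every dimension $d\geq3$, and we can say what is true instead. For $2\leq k\leq d$, call $\LL$
\emph{$k$-generic} if the directions of any $d$ concurrent lines of different colours span a
space of dimension at least $k$. Since the $L_j$ are disjoint, every family is $2$-generic.

\begin{thm}\label{thmnongen}
Let $2\leq k\leq d$.
\begin{enumerate}
\item[(a)] For every family $\LL$ and every finite set $J$ of its multijoints,
$m(\LL,J)\leq\Phi_J(|J|^{1/2}/d)$.
\item[(b)] If moreover $\LL$ is $k$-generic, then $m(\LL,J)\leq\Phi_J(\gamma_k|J|^{1/k})$.
\item[(c)] For each prime power $q\geq d$ there is a $k$-generic example in $\ff_q^d$ with
$|J|=q^k$ and $m(\LL,J)\geq|J|^{1/k}/d$. For each $N$ there is one in $\rr^d$ with $|J|=N^k$
and $m(\LL,J)\geq|J|^{1/k}/d^2$.
\end{enumerate}
\end{thm}

\noindent
Thus the exponent in (b) is sharp, and so is the leading constant in (a). In particular
$c_2=1/2$.

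\medskip
\noindent
The colouring problem arose from the problem of counting multijoints. The uncoloured
version, the joints problem, was solved by Guth and Katz \cite{GK} in $\rr^3$, and by
Quilodr\'an \cite{Q} and Kaplan, Sharir and Shustin \cite{KSS} in $\rr^d$. Let $K_d$ be the
least constant such that, over every field,
\begin{equation}\label{MJ}
|J|\leq\Big(K_d\prod_{j=1}^d|L_j|\Big)^{1/(d-1)}.
\end{equation}
The finiteness of $K_d$ was open when \cite{CV} was written. Iliopoulou \cite{I} treated
$\rr^d$ and $\ff^3$, Zhang \cite{Z} settled the general case, and Yu and Zhao \cite{YZ}
proved that $K_d\leq d!$. The value $d!$ is sharp for a variant in which a line may have
several colours and points are counted with multiplicity \cite{CYtight}. For \eqref{MJ}
itself, the best lower bounds for large $d$ that we know of are $2^d/(d+1)$ for odd $d$ and
$2^{d-1}/d$ for even $d$, due to Chao and Yu \cite{CYent}. These leave open whether
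$K_d^{1/(d-1)}$ is bounded. By Theorem~\ref{thmmain}(b),
$$(2d/27)^d\leq K_d\leq d!,$$
so $K_d^{1/(d-1)}$ has order $d$, and the constant of Yu and Zhao is within an absolute
factor of the truth.

\medskip
\noindent
In three dimensions Yu and Zhao conjectured that $K_3=2$ \cite[Section 3]{YZ}. Chao and Yu
\cite{CYent} confirmed this for configurations cut out by planes in general position. The
conjecture is nevertheless false, even asymptotically and over the reals.

\begin{thm}\label{thmthree}
For every $n\geq1$ there is a generic $3n$-regular pair in $\rr^3$ with
$|L_1|=|L_2|=|L_3|=4n^2$ and $|J|=12n^3$. For this pair
$|J|=\frac32(|L_1||L_2||L_3|)^{1/2}$. Consequently $c_3\geq12^{-1/3}$.
\end{thm}

\noindent
We now describe what the proofs take from earlier work. Motivated by Guth's proof of the
endpoint multilinear Kakeya inequality \cite{G}, Carbery and Valdimarsson asked for
non-negative functions $S_1,\dots,S_d$ on $J$ with a large geometric mean and with small sums
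along lines of the corresponding colours. Such factorisations were obtained by Tang \cite{T}
and by Carbery and Tang \cite{CT}, building on \cite{Z,YZ,TYZ}. With the explicit constant of
Chao and Yu \cite[Theorem 3.1]{CYhyp}, one has in the generic case
$$\prod_{j=1}^dS_j(x)\geq\frac{1}{d!\,|J|}\quad(x\in J),\qquad
\sum_{x\in J\cap l}S_j(x)\leq1\quad(l\in L_j).$$
If each $x$ is given a colour for which $S_j(x)$ is largest, in the manner of \cite{CV}, the
result is $C_d=(d!)^{1/d}$. We instead give $x$ the colour $j$ with probability proportional
to $S_j(x)$. This is randomised rounding in the sense of Raghavan and Thompson \cite{RT}, and
it gains a factor of $d$. So Theorem~\ref{thmmain}(a) is a short step from known results, and
the main new ingredient is the construction which matches it. That construction uses the
colouring of sets by their sums, due to Graham and Sloane \cite{GS}, to supply two thirds of
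the colours at each point, and obtains the missing colours recursively. The recursion was
suggested by Pikhurko's construction of Tur\'an systems \cite{P}. Theorem~\ref{thmthree} uses
cosets on an elliptic space quartic, a known source of coplanar quadruples (see \cite{LS}).

\medskip
\noindent
We close the introduction with a single small example which already refutes $K_3=2$. Identify
$\pp^3(\rr)$ with the non-zero quaternions modulo real scalars, and hence with $SO(3)$. Let
$J$ be the group of the $24$ rotations of the cube $[-1,1]^3$. The rotations about the three
coordinate axes form subgroups $T_1,T_2,T_3$ of $SO(3)$, and these are the projective lines
joining $1$ to $\mathbf{i}$, $\mathbf{j}$ and $\mathbf{k}$. Each meets $J$ in a subgroup of
order $4$. Left multiplication is a projective transformation, so $L_j=\{gT_j:g\in J\}$
consists of six disjoint lines, and the lines $gT_1,gT_2,gT_3$ through $g$ are not coplanar.
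After sending a plane which misses $J$ to infinity we have a $4$-regular pair in $\rr^3$.
Hence
$$K_3\geq\frac{24^2}{6^3}=\frac83.$$

\section{Proof of Theorem~\ref{thmmain}}
\noindent
By a \emph{fractional colouring of load $\mu$} we mean numbers $p_j(x)\geq0$, for $x\in J$
and $1\leq j\leq d$, such that
$$\sum_{j=1}^dp_j(x)=1\quad(x\in J),\qquad\sum_{x\in J\cap l}p_j(x)\leq\mu\quad(l\in L_j).$$
We first show that a fractional colouring can be rounded, and then find one of small load.
This gives part (a). The last two subsections prove part (b).

\subsection{Rounding}
\begin{lem}\label{round}
Suppose that $|J|\geq3$ and that there is a fractional colouring of load $\mu>0$. If
$t\geq\max(1,\mu)$ and
\begin{equation}\label{tail}
e^{t-\mu}(\mu/t)^t\leq|J|^{-2},
\end{equation}
then $m(\LL,J)\leq t$. In particular $m(\LL,J)\leq\Phi_J(\mu)$.
\end{lem}

\begin{proof}
Colour the points independently, giving $x$ the colour $j$ with probability $p_j(x)$. For
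$l\in L_j$ let $X_l$ be the number of points of colour $j$ on $l$. For $\theta\geq0$ we have
$$\mathbb{E}\,e^{\theta X_l}=\prod_{x\in J\cap l}\big(1+p_j(x)(e^\theta-1)\big)
\leq\exp\big(\mu(e^\theta-1)\big).$$
Markov's inequality with $e^\theta=t/\mu$ shows that the probability that $X_l\geq t$ is at
most the left-hand side of \eqref{tail}. Fewer than $|J|^2$ lines contain two or more points of
$J$, and no line has two colours. So with positive probability $X_l<t$ for all such lines.
For every other line $X_l\leq1\leq t$.

\medskip
\noindent
For the last assertion put $\lambda=2\log|J|$ and $s=\sqrt{2\mu\lambda}+2\lambda/3$, so that
$t=\mu+s=\Phi_J(\mu)>1$. The standard inequality $(1+y)\log(1+y)-y\geq y^2/(2+2y/3)$, with
$y=s/\mu$, bounds the left-hand side of \eqref{tail} by $\exp(-s^2/(2\mu+2s/3))$. This is at
most $e^{-\lambda}$, because $s(s-2\lambda/3)\geq2\mu\lambda$.
\end{proof}

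\subsection{Weights on the lines}
The next lemma is the case of lines and equal weights in \cite[Theorem 3.1]{CYhyp}; see also
\cite{T}. We include a proof to keep the paper self-contained. Claim~\ref{claimvan} is the
vanishing argument of Yu and Zhao \cite{YZ}. In place of their variational step we use the
lemma of Knaster, Kuratowski and Mazurkiewicz \cite{KKM}, which says the following. Let $F_x$
be closed subsets of a simplex, indexed by its vertices. If every point of the simplex belongs
to some $F_x$ for which its $x$-th barycentric coordinate is positive, then the $F_x$ have a
common point.

\begin{lem}\label{weights}
Let $J\subseteq\ff^k$ be finite and non-empty. There is a function $b(x,l)\geq0$, defined for
$x\in J$ and lines $l$ through $x$ and taking finitely many values, such that
\begin{enumerate}
\item[(i)] $\sum_{x\in J\cap l}b(x,l)\leq1$ for every line $l$;
\item[(ii)] $\prod_{i=1}^kb(x,l_i)\geq1/(k!\,|J|)$ whenever $l_1,\dots,l_k$ pass through
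$x\in J$ and have linearly independent directions.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\Sigma$ be the simplex of those $a\in[0,\infty)^J$ with $\sum_xa_x=|J|$. For $a\in\Sigma$
and a line $l$ put
$$t_l(a)=\min\Big\{t\geq0\,:\,\sum_{y\in J\cap l}(a_y-t)_+\leq1\Big\},\qquad
b_a(x,l)=(a_x-t_l(a))_+.$$
Then $b_a$ satisfies (i), with equality if $t_l(a)>0$. The function $t_l$ depends only on the
set $J\cap l$, and $|t_l(a)-t_l(a')|\leq\|a-a'\|_\infty$. Let $W_x(a)$ be the minimum of
$\prod_ib_a(x,l_i)$ over the tuples of lines appearing in (ii). As a minimum of finitely many
continuous functions, $W_x$ is continuous. It vanishes when $a_x=0$.

\begin{claim}\label{claimvan}
For every $a\in\Sigma$ we have $\sum_{x\in J}W_x(a)\geq1/k!$.
\end{claim}

\noindent
Granting the claim, every $a\in\Sigma$ lies in one of the closed sets
$F_x=\{a:W_x(a)\geq1/(k!\,|J|)\}$, and necessarily $a_x>0$ for that $x$. Hence some $a$ lies
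in all the $F_x$, and $b=b_a$ is the required function.

\medskip
\noindent
Suppose that the claim fails for some $a$. For each $x\in J$ choose lines
$l_{x,1},\dots,l_{x,k}$ which attain $W_x(a)$, and affine coordinates $z_1,\dots,z_k$ centred
at $x$ with these lines as axes. Let $n$ be a large integer. We ask for a polynomial $f$ of
degree less than $n$ such that, for each $x$, the coefficient of $z^\alpha$ in the expansion
of $f$ at $x$ is zero whenever $\alpha_i<nb_a(x,l_{x,i})$ for all $i$. The number of linear
conditions imposed is
$$\sum_{x\in J}\prod_{i=1}^k\lceil nb_a(x,l_{x,i})\rceil
=n^k\sum_{x\in J}W_x(a)+O(n^{k-1})<\frac{n^k}{k!}\leq\binom{n-1+k}{k},$$
so there is a non-zero solution $f$.

\medskip
\noindent
Let $\nu(y)$ be the order of vanishing of $f$ at $y$, and choose $x\in J$ to maximise
$na_x-\nu(x)$. The maximum is positive, since some $a_y$ is at least $1$ and every $\nu(y)$ is
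less than $n$. Take a monomial $z^\alpha$ of degree $\nu(x)$ which occurs in the expansion of
$f$ at $x$. It is not one of the excluded monomials, so after renumbering the axes we have,
with $l=l_{x,1}$,
$$\alpha_1\geq nb_a(x,l)\geq n(a_x-t_l(a)).$$
Since $\alpha_1\leq\nu(x)<na_x$, it follows that $t_l(a)>0$.

\medskip
\noindent
Let $g(z_1)$ be the coefficient of $z_2^{\alpha_2}\cdots z_k^{\alpha_k}$ in $f$. It is a
non-zero polynomial of degree less than $n$. Let $y\in J\cap l$ have coordinates
$(c,0,\dots,0)$. When $f$ is expanded in powers of $z_1-c,z_2,\dots,z_k$, every monomial has
degree at least $\nu(y)$. So $g$ vanishes at $c$ to order at least
$$\nu(y)-(\nu(x)-\alpha_1)\geq n(a_y-a_x)+\alpha_1\geq n(a_y-t_l(a)),$$
where the first inequality comes from the choice of $x$. As $t_l(a)>0$, the number of zeros of
$g$, counted with multiplicity, is at least $n\sum_{y\in J\cap l}(a_y-t_l(a))_+=n$. This
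contradiction proves the claim and the lemma.
\end{proof}

\subsection{Establishing Theorem~\ref{thmmain}(a)}\label{parta}
Apply Lemma~\ref{weights} with $k=d$, and set
$$S_j(x)=\min\{b(x,l)\,:\,x\in l\in L_j\},\qquad S(x)=\sum_{j=1}^dS_j(x).$$
Write $u=|J|^{1/d}$ and $\mu=\gamma_du$. By genericity, lines which attain the $d$ minima at
$x$ have independent directions. So (ii) and the arithmetic--geometric mean inequality give
$$S(x)\geq d\,(d!\,|J|)^{-1/d}=1/\mu.$$
Put $p_j(x)=S_j(x)/S(x)$. Then $p_j(x)\leq\mu\,b(x,l)$ whenever $x\in l\in L_j$, and by (i) we
have a fractional colouring of load $\mu$. Lemma~\ref{round} now gives the first inequality
in \eqref{upper}. The second follows from
$$2\sqrt{\gamma_du\log|J|}\leq(1-\gamma_d)u+\frac{\gamma_d}{1-\gamma_d}\log|J|,$$
because $\gamma_d/(1-\gamma_d)+\frac43\leq1+\sqrt2+\frac43<4$.

\medskip
\noindent
For \eqref{uniform} take $t=2du/\log d$, which exceeds both $1$ and $\mu$. Since
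$e\gamma_d<2$ and $\log d\leq\sqrt d$, we have $e\mu/t\leq d^{-1/2}$. Using $u\geq2\log u$ we
find that
$$e^{t-\mu}(\mu/t)^t\leq d^{-t/2}=e^{-du}\leq u^{-2d}=|J|^{-2},$$
and Lemma~\ref{round} applies again.

\subsection{Construction of the examples}\label{construction}
Let $\ff$ be infinite. Call a family \emph{free} if, at every point of $\ff^d$, the lines of
$L_1\cup\dots\cup L_d$ through that point have linearly independent directions. A free family
is generic, and an $n$-regular pair has $|J|\geq n$. So by Remark~\ref{regular}, part (b) is a
consequence of the following claim.

\begin{claim}\label{claimcon}
Let $d\geq0$ and let $n$ be a positive multiple of $d!$. Then there is a free $n$-regular pair
$(\LL,J)$ in $\ff^d$ with $n^d/|J|\geq(2d/27)^d$.
\end{claim}

\noindent
We use induction on $d$, with the convention $0^0=1$. For $d=0$ we take one point and no
lines. For $d\geq1$ put
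$$r=\lfloor d/3\rfloor,\qquad k=d-r,\qquad M=n/(r+1).$$
Here $M$ is an integer because $r+1\leq d$. Let $(\LL',J')$, with $\LL'=\{L'_1,\dots,L'_r\}$,
be the pair in $\ff^r$ provided by the inductive hypothesis for the same $n$. We label the $d$
colours by the elements of $\zz/d\zz$.

\medskip
\noindent
We begin with a configuration in $\ff^k$ in which every point sees $k$ different colours.
Choose a set $A\subset\ff$ of size $dM$ and a map $\tau:A\to\zz/d\zz$ whose fibres all have
size $M$. Call $U\subseteq A$ \emph{admissible} if $\tau$ is injective on $U$, and write
$$f_U(X)=\prod_{a\in U}(X-a),\qquad\sigma(U)=\sum_{a\in U}\tau(a).$$
Identify $\ff^k$ with the affine space of monic polynomials of degree $k$. Let $J_0$ consist
of the $f_U$ with $U$ admissible and $|U|=k$. For admissible $V$ with $|V|=k-1$, consider the
line
$$l_V=\{(X-c)f_V(X)\,:\,c\in\ff\},$$
and give it the colour $\sigma(V)$. Its direction is the monic polynomial $f_V$, so different
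sets $V$ give different lines. We need three properties.
\begin{enumerate}
\item[(1)] \emph{Each $l_V$ contains exactly $n$ points of $J_0$.} Indeed, $f_U\in l_V$ if and
only if $V\subset U$. So $U=V\cup\{a\}$ with $\tau(a)\notin\tau(V)$, and there are
$(d-k+1)M=n$ choices of $a$.
\item[(2)] \emph{Each point of $J_0$ is on exactly $k$ of the lines, and these have different
colours.} The lines through $f_U$ are the $l_{U\setminus\{a\}}$ with $a\in U$. Their colours
$\sigma(U)-\tau(a)$ are distinct because $U$ is admissible.
\item[(3)] \emph{The lines through any point $f$ of $\ff^k$ have independent directions.} Let
$Z$ be the set of roots of $f$ in $\ff$. If $f\in l_V$ then $V\subseteq Z$. If this happens for
more than one $V$, then $|Z|=k$ and each such $V$ has the form $Z\setminus\{a\}$. The
polynomial $f_{Z\setminus\{a\}}$ vanishes at every point of $Z$ except $a$, so these
polynomials are linearly independent.
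\end{enumerate}

\medskip
\noindent
By (2), exactly $r$ colours are missing at each $f\in J_0$. List them in any order as
$\phi_f(1),\dots,\phi_f(r)$. In $\ff^d=\ff^k\times\ff^r$ let $J=J_0\times J'$, and take the
following lines:
\begin{itemize}
\item $l_V\times\{x'\}$, with colour $\sigma(V)$, for each $l_V$ and each $x'\in J'$;
\item $\{f\}\times l'$, with colour $\phi_f(i)$, for each $f\in J_0$, each $i$ and each
$l'\in L'_i$.
\end{itemize}
These lines are all distinct, so the colour classes are disjoint. Each line contains exactly
$n$ points of $J$, by (1) and the regularity of $(\LL',J')$. At a point $(f,x')$ of $J$, the
lines of the first kind supply once each the $k$ colours seen by $f$, and those of the second
kind supply once each the other $r$ colours. At an arbitrary point of $\ff^d$, the lines of the
first kind have independent directions in $\ff^k\times\{0\}$ by (3), and those of the second
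kind have independent directions in $\{0\}\times\ff^r$ because $\LL'$ is free. We have
therefore constructed a free $n$-regular pair.

\subsection{Establishing Theorem~\ref{thmmain}(b)}
It remains to count the points. We have $|J|=\binom dkM^k|J'|$. Moreover $r+1\geq d/3$, and
$\binom dkk^kr^r\leq d^d$ by the binomial theorem. Hence
$$\frac{n^d}{|J|}=\frac{(r+1)^k}{\binom dk}\cdot\frac{n^r}{|J'|}
\geq\Big(\frac d3\Big)^k\,\frac{k^kr^r}{d^d}\,\Big(\frac{2r}{27}\Big)^r
=\Big(\frac{2d}{27}\Big)^d\Big(\frac rd\Big)^{2r}\Big(\frac{9k}{2d}\Big)^k.$$
The product of the last two factors is $\exp(d\,h(r/d))$, where
$$h(t)=2t\log t+(1-t)\log\frac{9(1-t)}{2}.$$
Now $h(1/3)=0$, and for $0<t\leq1/3$ we have
$$h'(t)=\log\frac{2et^2}{9(1-t)}\leq\log\frac{e}{27}<0.$$
So $h\geq0$ on $[0,1/3]$, an interval which contains $r/d$. This proves Claim~\ref{claimcon}
and completes the proof of Theorem~\ref{thmmain}.\qed

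\begin{remark}
Take disjoint copies of the sets $A$ used at the successive stages of the induction. A point of
$J$ is then described by a $d$-subset of their union, and the $d$ lines through it by the
$(d-1)$-subsets of that set. We obtain a simple $(d-1)$-uniform hypergraph with $|L_j|$ edges of
colour $j$ and at least $|J|$ rainbow $d$-cliques. So $(2d/27)^d$ is also a lower bound for the
constant in the rainbow clique problem of Chao and Yu \cite[Section 3.2]{CYent}, for which the
upper bound is again $d!$.
\end{remark}

\section{Proof of Theorem~\ref{thmnongen}}
\noindent
Since $\Phi_J>1$, lines containing at most one point of $J$ cannot violate the bounds in (a)
and (b). For these parts we may therefore assume that each $L_j$ is finite: we keep the lines
containing at least two points of $J$, together with one line of each colour through each
point. The points of $J$ may then cease to be multijoints, but each is still on a line of every
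colour. This is all that the arguments below, and the proof of Lemma~\ref{round}, require.

\subsection{Establishing part (a)}
Let $w$ range over the probability distributions on $L_1\cup\dots\cup L_d$, and put
$$N_j(x)=\sum_{l\in L_j,\ l\ni x}w(l),\qquad w_j=\sum_{l\in L_j}w(l).$$
By the minimax theorem for bilinear functions on polytopes, the least load of a fractional
colouring is
$$\min_p\max_w\sum_{x\in J}\sum_{j=1}^dp_j(x)N_j(x)=\max_w\sum_{x\in J}\min_jN_j(x).$$
Fix $w$, and number the colours so that $w_1$ and $w_2$ are the two smallest of the $w_j$. Then
$w_1+w_2\leq2/d$. A line of $L_1$ and a line of $L_2$ share at most one point, so
$\sum_xN_1(x)N_2(x)\leq w_1w_2\leq1/d^2$. By the Cauchy--Schwarz inequality,
$$\sum_{x\in J}\min_jN_j(x)\leq\sum_{x\in J}\sqrt{N_1(x)N_2(x)}\leq\frac{|J|^{1/2}}{d}.$$
Part (a) now follows from Lemma~\ref{round}.

\subsection{Establishing part (b)}
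Extending the field changes neither the incidences with $J$ nor linear independence, so we may
assume that $\ff$ is infinite. Choose a linear map $\pi:\ff^d\to\ff^k$ which is injective on
$J$ and on every subspace spanned by at most $k$ directions of our lines. This is possible
because we are imposing finitely many non-empty Zariski-open conditions on $\pi$. Apply
Lemma~\ref{weights} to $\pi(J)$, and set
$$S_j(x)=\min\{b(\pi(x),\pi(l))\,:\,x\in l\in L_j\}.$$
By (i), $\sum_{x\in J\cap l}S_j(x)\leq1$ for $l\in L_j$. Among $d$ lines which attain the minima
at $x$, some $k$ have independent directions, and so do their images under $\pi$. By (ii),
$\sum_jS_j(x)\geq k\,(k!\,|J|)^{-1/k}$. Normalising as in Section~\ref{parta} gives a fractional
colouring of load $\gamma_k|J|^{1/k}$, to which we apply Lemma~\ref{round}.

\subsection{Establishing part (c)}
Let $J=\ff_q^k\times\{0\}\subseteq\ff_q^d$. Put $v_j=e_j$ for $j\leq k$ and
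$v_j=e_1+\lambda_je_2$ for $j>k$, where the $\lambda_j$ are distinct and non-zero. Let $L_j$
consist of the lines which meet $J$ and have direction $v_j$ or $e_j$. These collections are
disjoint, and the directions $e_1,\dots,e_d$ make each point of $J$ a multijoint. The family is
$k$-generic because for $j\leq k$ every line of colour $j$ has direction $e_j$. For each $j$
the set $J$ is covered by $q^{k-1}$ lines of direction $v_j$. So in an optimal colouring each
colour is used at most $q^{k-1}m(\LL,J)$ times, which forces $m(\LL,J)\geq q/d$.

\medskip
\noindent
Over $\rr$ use the same definitions with $J=\{1,\dots,N\}^k\times\{0\}$ and $\lambda_j=j-k$. A
line of direction $v_j$ which meets $J$ contains a point $x\in J$ with $x-v_j\notin J$. There
are at most $dN^{k-1}$ such points, and the same count gives $m(\LL,J)\geq N/d^2$.\qed

\section{Proof of Theorem~\ref{thmthree}}
\noindent
We work in real projective space and pass to $\rr^3$ at the end.

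\subsection{The planes}
Let $E$ be the group of real points of the elliptic curve $y^2=x^3-x$, with identity $O$. It is
isomorphic to $\rr/\zz\times\zz/2\zz$. Embed the curve in $\pp^3$ by $(1:x:y:x^2)$, so that its
plane sections are the effective divisors linearly equivalent to $4(O)$. Then four distinct
points of $E$ are coplanar if and only if their sum is zero; see
\cite[Corollary III.3.5]{Sil}. It follows that no three points of $E$ are collinear, since they
would be coplanar with every fourth point. Also no five are coplanar, since three points of a
coplanar quadruple determine the fourth.

\medskip
\noindent
By duality we obtain distinct planes $\Pi_P\subset\pp^3(\rr)$, for $P\in E$, such that
\begin{enumerate}
\item[(P1)] no three of the planes contain a common line, and no five contain a common point;
\item[(P2)] four distinct planes have a common point if and only if their indices sum to zero.
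\end{enumerate}

\medskip
\noindent
Choose a subgroup $H\cong\zz/2n\zz\times\zz/2\zz$ of $E$ and a point $P\in E$ of infinite order.
For $a,b\in H$ put
$$A_a=\Pi_{P+a},\qquad B_b=\Pi_{-P-b},\qquad l(a,b)=A_a\cap B_b.$$
The $8n$ planes $A_a,B_b$ are distinct, and by (P1) so are the lines $l(a,b)$. Since $H$ is
finite and $P$ has infinite order, (P2) shows that four distinct planes from this list are
concurrent precisely when they are of the form
\begin{equation}\label{quad}
A_a,\ A_{a'},\ B_b,\ B_{b'}\qquad\text{with}\quad a+a'=b+b'.
\end{equation}
By (P1), their common point is unique and lies on no other plane of the list. It therefore lies
on exactly four of our lines, namely $l(a,b)$, $l(a',b)$, $l(a,b')$ and $l(a',b')$.

\medskip
\noindent
We claim that three concurrent lines of the form $l(a,b)$ are never coplanar. Three distinct
pairs $(a,b)$ involve at least four planes, so the common point comes from a quadruple
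\eqref{quad}. After renaming, the lines are $l(a,b)$, $l(a,b')$ and $l(a',b)$. The first two
span $A_a$. The third is not contained in $A_a$, since otherwise $A_a$, $A_{a'}$ and $B_b$
would contain a common line.

\subsection{The colours}
Let $\ff_4=\{0,1,\omega,1+\omega\}$, and let $\tau$ be a homomorphism from $H$ onto the additive
group of $\ff_4$. Each fibre of $\tau$ has $n$ elements. Label $l(a,b)$ with
$$\chi(a,b)=\omega\tau(a)+\tau(b),$$
and let $L_1,L_2,L_3$ consist of the lines with labels $1$, $\omega$ and $1+\omega$
respectively. For each $a$ there are $n$ values of $b$ which give a prescribed label, so
$|L_j|=4n^2$.

\medskip
\noindent
Let $J$ be the set of common points of those quadruples \eqref{quad} with
$\tau(a)\neq\tau(a')$. At such a point put $\delta=\tau(a)+\tau(a')=\tau(b)+\tau(b')$, which is
non-zero. The labels of the four lines through the point are obtained by adding to $\chi(a,b)$
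the elements
$$0,\qquad\omega\delta,\qquad\delta,\qquad(1+\omega)\delta.$$
These exhaust $\ff_4$, so each point of $J$ is on exactly one line of each $L_j$.

\medskip
\noindent
A point of $J$ on a given line $l(a,b)$ is specified by an element $a'\in H$ with
$\tau(a')\neq\tau(a)$, for then $b'=a+a'-b$ is determined. Every such $a'$ occurs, because
$\tau(b')\neq\tau(b)$ and hence $b'\neq b$. Different choices of $a'$ give different points by
(P1). So each line contains exactly $3n$ points of $J$, and $|J|=4n^2\cdot3n=12n^3$.

\medskip
\noindent
Finally, take a plane which misses $J$ as the plane at infinity. Every line meets $J$, so none
is lost, and three concurrent lines which are not coplanar have independent directions. We
obtain a generic $3n$-regular pair in $\rr^3$ with the stated cardinalities. By
Remark~\ref{regular} it satisfies $m(\LL,J)\geq n=(|J|/12)^{1/3}$.\qed

\begin{remark}
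When $n=1$, the twelve points and the sixteen lines $l(a,b)$ have the incidence pattern of the
classical Reye configuration. Four planes pass through each point of $J$, which is why the
theorem of \cite{CYent} on planes in general position does not apply.
\end{remark}

\begin{remark}
We have not determined $c_d$ or $K_d$ exactly for any $d\geq3$. In three dimensions the bounds
are now $12^{-1/3}\leq c_3\leq(2/9)^{1/3}$ and $8/3\leq K_3\leq6$. We also do not know whether
$m(\LL,J)\leq C|J|^{1/d}$ holds for generic families, with an absolute constant $C$, when $|J|$
is only exponentially large in $d$.
\end{remark}

\end{document}
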